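\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\vol}{\, Vol_{\eta}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
The Lichnerowicz type estimate of Ivanov, Petkov and Vassilev for the sub-Laplacian of a compact seven dimensional quaternionic contact manifold is derived from one pointwise identity and one integration by parts. The identity expresses the divergence of the symmetric trace-free horizontal Hessian through the $P$-form. It is also shown, by an explicit conformal deformation of the 3-Sasakian sphere, that the estimate is false without its hypothesis on the $P$-function.
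\end{abstract}

\title[A short proof of the Lichnerowicz estimate in dimension 7]{A short proof of the sharp lower bound of the first eigenvalue on a quaternionic contact manifold in dimension 7}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This note gives a short proof of the main theorem of Ivanov, Petkov and Vassilev \cite{IPV2}, a sharp lower bound for the positive eigenvalues of the sub-Laplacian on a compact quaternionic contact (qc) manifold of dimension seven.

The model for such bounds is the Riemannian theorem of Lichnerowicz \cite{Li}. Its CR version is due to Greenleaf \cite{Gr} and Li and Luk \cite{LL}, and in dimension three to Chiu \cite{Chi06}, who assumed that the CR Paneitz operator is non-negative. The qc version in dimensions above seven was proved in \cite{IPV1}. In dimension seven the role of Chiu's assumption is played by a sign condition on the $P$-function, recalled in Definition~\ref{d:P}. Petkov \cite{Pe} obtained the same bound under a different curvature condition, which involves derivatives of the torsion. The case of equality was settled in \cite{IPV3} in dimensions above seven, and by Mohamed and Vassilev \cite{MV} in dimension seven.

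\begin{thrm}[{\cite[Theorem 1.1]{IPV2}}]\label{t:main}
Let $(M,g,\mathbb{Q})$ be a compact seven dimensional qc manifold with normalized qc-scalar curvature $S$ and torsion tensor $T^0$. Assume that, for a constant $k_0>0$ and all horizontal $X$,
\begin{equation}\label{e:lich}
L(X,X):=6Sg(X,X)+10T^0(X,X)\ge k_0\,g(X,X).
\end{equation}
If the eigenfunctions of the sub-Laplacian $\triangle$ have non-negative $P$-function, then every non-zero eigenvalue $\lambda$ of $\triangle$ satisfies
\[
\lambda\ge \frac13k_0 .
\]
\end{thrm}

The proof in \cite{IPV2} evaluates the integral of the mixed term $\sum_s\nabla^2f(\xi_s,I_s\nabla f)$ of the qc Bochner formula in three ways, by \cite[Lemmas 3.3 and 3.4]{IPV1} and \cite[Lemma 3.2]{IPV2}. It then splits the Hessian into its $Sp(1)Sp(1)$-invariant parts and eliminates both this integral and the integral of $\sum_s(\xi_sf)^2$. The later derivation of the higher dimensional formula in \cite[Section 2]{IP} follows the same plan.

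Here the mixed term is cancelled pointwise, before anything is integrated. If $E_f$ is the symmetric trace-free part of the horizontal Hessian of an arbitrary smooth function $f$, and $P_f$ is the $P$-form of $f$, then
\begin{equation}\label{e:key}
4\dv E_f+3P_f+6\,d(\triangle f)=2L(\cdot,\nabla f)\qquad\text{on } H.
\end{equation}
This takes a single commutation of third derivatives. Pairing \eqref{e:key} with $\nabla f$ and integrating by parts once proves the theorem. The Bochner formula, the three integral lemmas, the Casimir decomposition and qc-normal frames are not used, and the integral of $\sum_s(\xi_sf)^2$ never appears. The only curvature formula needed is the standard expression \eqref{e:ric} for the qc-Ricci tensor.

Taking the divergence of a trace-free Hessian is a classical device in Riemannian geometry, and Graham and Lee \cite{GL} used it in CR geometry. In \cite[Theorem 3.3]{IPV2} it is applied to the trace-free $[3]$-component of the Hessian, which vanishes identically in dimension seven. The closest precedents for \eqref{e:key} are \cite[Section 3.1]{IPV3} and \cite[Section 2.2]{MV}. They make the corresponding contractions for an extremal eigenfunction, for which $E_f=0$, in order to study the case of equality after the estimate has been proved. The integrated form \eqref{e:int} of \eqref{e:key} is the identity at which the proof in \cite[Section 4]{IPV2} also arrives.

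Above dimension seven the $P$-function of every function on a compact qc manifold is non-negative \cite[Theorem 3.3]{IPV2}. One might therefore hope to simplify Theorem~\ref{t:main} further by removing this hypothesis. The next result, which appears to be new, shows that this is impossible.

\begin{thrm}\label{t:ex}
There are qc structures on $S^7$, conformal and arbitrarily $C^\infty$-close to the standard one, which satisfy \eqref{e:lich} for some $k_0>0$ and whose first positive eigenvalue is smaller than $k_0/3$.
\end{thrm}

Section~\ref{s:qc} fixes the notation. The whole proof of Theorem~\ref{t:main} is in Sections~\ref{s:P} and~\ref{s:main}. It does not depend on Section~\ref{s:ex}, where Theorem~\ref{t:ex} is proved.

\begin{conv}\hfill
\begin{enumerate}[a)]
\item The letters $X,Y,Z$ stand for horizontal vectors, and $s,r$ run over $\{1,2,3\}$.
\item An expression in which $e_a$ or $e_b$ is repeated is summed over a local orthonormal frame $e_1,\dots,e_4$ of the horizontal bundle.
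\item Functions are real and smooth, and compact manifolds have no boundary.
\end{enumerate}
\end{conv}

\section{Quaternionic contact manifolds}\label{s:qc}

The facts in this section are the basic structure theory of \cite{Biq1,D,IMV}. A summary can be found in \cite[Section 2]{IMV1}.

\subsection{Quaternionic contact structures and the Biquard connection}

A qc structure on a seven dimensional manifold $M$ consists of a rank four distribution $H$, a metric $g$ on $H$, and a bundle $\mathbb{Q}$ locally spanned by orthogonal complex structures $I_1,I_2,I_3=I_1I_2$ on $H$. Locally $H$ is required to be the common kernel of 1-forms $\eta_1,\eta_2,\eta_3$ with
\[
d\eta_s(X,Y)=2\omega_s(X,Y),\qquad \omega_s(X,Y):=g(I_sX,Y).
\]
As in \cite{IPV2}, the definition includes the existence of Reeb fields $\xi_1,\xi_2,\xi_3$, characterized by $\eta_s(\xi_r)=\delta_{sr}$ and $d\eta_r(\xi_s,X)=-d\eta_s(\xi_r,X)$. They span the vertical bundle $V$.

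The Biquard connection $\nabla$ preserves $H$, $V$, $g$ and $\mathbb{Q}$, and the identification $\xi_s\mapsto I_s$ of $V$ with $\mathbb{Q}$ is parallel. In other words,
\begin{equation}\label{e:par}
\nabla g=0,\qquad \nabla\Big(\sum_s\omega_s\otimes\xi_s\Big)=0 .
\end{equation}

\subsection{Torsion and curvature}

The torsion $T$ of $\nabla$ satisfies $T(X,Y)=2\sum_s\omega_s(X,Y)\xi_s$. In dimension seven each $T(\xi_s,\cdot)$ is a symmetric endomorphism of $H$, so the definition of the symmetric tensor $T^0$ reads
\begin{equation}\label{e:T0}
T^0(X,Y)=\sum_s g\big(T(\xi_s,I_sX),Y\big).
\end{equation}
Let $R=[\nabla,\nabla]-\nabla_{[\,,\,]}$. The qc-Ricci tensor is $Ric(X,Y)=g(R(e_a,X)Y,e_a)$, and $S=\frac1{24}Ric(e_a,e_a)$. By \cite[Theorem 3.12]{IMV},
\begin{equation}\label{e:ric}
Ric=6Sg+4T^0 .
\end{equation}

\subsection{The Ricci identities and the horizontal divergence theorem}

For a function $f$ we write $\nabla f$ for its horizontal gradient, $\nabla^2f=\nabla df$, $\nabla^3f=\nabla\nabla df$ and $\triangle f=-\nabla^2f(e_a,e_a)$. The first argument is always the direction of the last differentiation. The definitions of torsion and curvature give
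\begin{align}
\nabla^2f(A,B)-\nabla^2f(B,A)&=-df(T(A,B)),\qquad A,B\in TM,\label{e:R2}\\
\nabla^3f(X,Y,Z)-\nabla^3f(Y,X,Z)&=-g(R(X,Y)Z,\nabla f)-2\sum_s\omega_s(X,Y)\nabla^2f(\xi_s,Z).\label{e:R3}
\end{align}
The form $Vol_\eta=\eta_1\wedge\eta_2\wedge\eta_3\wedge\omega_1^2$ is a global volume form. If $M$ is compact, then every horizontal 1-form $\sigma$ satisfies \cite{IMV}
\begin{equation}\label{e:div}
\int_M(\nabla_{e_a}\sigma)(e_a)\vol=0 .
\end{equation}

\section{The $P$-form and the trace-free Hessian}\label{s:P}

\begin{dfn}[\cite{IPV2}]\label{d:P}
The $P$-form of $f$ is
\[
P_f(X)=\nabla^3f(X,e_a,e_a)+\sum_s\nabla^3f(I_sX,e_a,I_se_a)-4S\,df(X)+4T^0(X,\nabla f).
\]
The $P$-function $P_f(\nabla f)$ is called non-negative if $-\int_MP_f(\nabla f)\vol\ge0$.
\end{dfn}

By \eqref{e:R2}, the symmetric trace-free part of the horizontal Hessian is
\begin{equation}\label{e:E}
E_f(X,Y)=\nabla^2f(X,Y)+\tfrac14(\triangle f)\,g(X,Y)+\sum_sdf(\xi_s)\,\omega_s(X,Y).
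\end{equation}
Its divergence is $\dv E_f(X)=(\nabla_{e_a}E_f)(X,e_a)$.

\begin{lemma}\label{l:key}
Identity \eqref{e:key} holds for every function $f$ on a seven dimensional qc manifold.
\end{lemma}

\begin{proof}
Put $W(X)=\sum_s\nabla^2f(I_sX,\xi_s)$. We express both $P_f$ and $\dv E_f$ through $W$. Differentiating \eqref{e:E} and using \eqref{e:par} gives
\begin{equation}\label{e:dE}
(\nabla_ZE_f)(X,Y)=\nabla^3f(Z,X,Y)+\tfrac14d(\triangle f)(Z)\,g(X,Y)+\sum_s\nabla^2f(Z,\xi_s)\,\omega_s(X,Y).
\end{equation}
The left side is symmetric in $X,Y$, so its trace against $\omega_s$ vanishes. Since $\omega_r(e_a,I_se_a)=4\delta_{rs}$, this says that $\nabla^3f(Z,e_a,I_se_a)=-4\nabla^2f(Z,\xi_s)$. Hence Definition~\ref{d:P} becomes
\begin{equation}\label{e:one}
P_f=-d(\triangle f)-4W-4S\,df+4T^0(\cdot,\nabla f).
\end{equation}

Next contract \eqref{e:R3} in its first and third arguments, using $\omega_s(e_a,X)e_a=-I_sX$:
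\[
\nabla^3f(e_a,X,e_a)=-d(\triangle f)(X)+Ric(X,\nabla f)+2\sum_s\nabla^2f(\xi_s,I_sX).
\]
By \eqref{e:R2} and \eqref{e:T0}, the last sum equals $W(X)-T^0(X,\nabla f)$. Setting $Z=Y=e_a$ in \eqref{e:dE} adds $\frac14d(\triangle f)(X)+W(X)$ to this expression. With \eqref{e:ric} we obtain
\begin{equation}\label{e:two}
\dv E_f=-\tfrac34d(\triangle f)+3W+6S\,df+2T^0(\cdot,\nabla f).
\end{equation}
In three times \eqref{e:one} plus four times \eqref{e:two} the form $W$ cancels, and what remains is
\[
3P_f+4\dv E_f=-6\,d(\triangle f)+12S\,df+20T^0(\cdot,\nabla f).\qedhere
\]
\end{proof}

\section{The Lichnerowicz type result}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\triangle f=\lambda f$ with $\lambda\ne0$ and $f\not\equiv0$, so that $\nabla f\not\equiv0$. Since $E_f$ is the orthogonal projection of the horizontal Hessian onto the symmetric trace-free tensors, the 1-form $\sigma=E_f(\nabla f,\cdot)$ satisfies
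\[
(\nabla_{e_a}\sigma)(e_a)=\dv E_f(\nabla f)+E_f(e_b,e_a)\nabla^2f(e_a,e_b)=\dv E_f(\nabla f)+|E_f|^2 .
\]
Evaluate \eqref{e:key} on $\nabla f$ and integrate. By \eqref{e:div},
\begin{equation}\label{e:int}
6\lambda\int_M|\nabla f|^2\vol=\int_M\Big[2L(\nabla f,\nabla f)+4|E_f|^2-3P_f(\nabla f)\Big]\vol .
\end{equation}
By the two hypotheses the right side is at least $2k_0\int_M|\nabla f|^2\vol$. Hence $\lambda\ge k_0/3$.
\end{proof}

\begin{rmrk}
As in \cite{IPV2}, the sign of the $P$-function is needed only for one eigenfunction of $\lambda$. If $\lambda=k_0/3$, then \eqref{e:int} and \eqref{e:lich} force $E_f=0$ and $L(\cdot,\nabla f)=k_0\,df$, and \eqref{e:key} then gives $P_f=0$. This recovers the identities from which \cite{MV} starts.
\end{rmrk}

\section{Proof of Theorem~\ref{t:ex}}\label{s:ex}

We deform the standard structure so that, to first order, the first eigenvalue decreases while the lower bound for $L$ does not.

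\subsection{Conformal changes of the sphere}

On the unit sphere $S^7=\{(q,p)\in\mathbb{H}^2:|q|^2+|p|^2=1\}$ the standard structure has
\[
H=\{X=(X_q,X_p):\bar qX_q+\bar pX_p=0\}.
\]
The metric $g$ is the restriction of the round metric, $V$ is tangent to the Hopf fibres, $S=2$ and $T^0=0$. The form $Vol_\eta$ is a constant multiple of the round volume form.

For a positive function $v$, the forms $\bar\eta_s=v^{-1}\eta_s$ define a qc structure with $\bar g=v^{-1}g$ and $Vol_{\bar\eta}=v^{-5}Vol_\eta$. Its scalar curvature and torsion are
\begin{equation}\label{e:conf}
\bar S=2v-\tfrac12\triangle v-\tfrac32v^{-1}|\nabla v|^2,\qquad \bar T^0=v^{-1}E_v .
\end{equation}
These are the transformation laws in \cite[Section 3]{IMV1}, with $2h=v$ and with the sign of $\triangle$ used here.

Let $t=|q|^2$ and $x=\operatorname{Re}q$. The equation of $H$ gives $t|X_q|^2=(1-t)|X_p|^2$, that is, $|X_q|^2=(1-t)|X|^2$. Thus $X\mapsto X_q$ is a similarity from $H$ to $\mathbb{H}$ of ratio $\sqrt{1-t}$, and
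\[
|\nabla x|^2=1-t,\qquad |\nabla t|^2=4t(1-t).
\]
Because $T(X,Y)$ is vertical, $\nabla_XY$ is the horizontal part of the Levi-Civita derivative. As $t$ is constant on the Hopf fibres, $\nabla^2t$ therefore agrees on $H$ with the round Hessian, whose value on $(X,X)$ is $2|X_q|^2-2t|X|^2$. So $\nabla^2t=2(1-2t)g$ on $H$, and a function $u=u(t)$ has
\begin{equation}\label{e:rad}
\triangle u=-4t(1-t)u''-8(1-2t)u',\qquad E_u=u''\big(dt\otimes dt-t(1-t)g\big).
\end{equation}
The mean value over $S^7$ of a function of $t$ is $\langle\phi\rangle=6\int_0^1\phi(t)\,t(1-t)\,dt$. In particular $\langle t^k\rangle=\frac6{(k+2)(k+3)}$.

\subsection{The deformation}

Take $v=1+\varepsilon u$, where $\varepsilon>0$ is small and
\[
u=1-\tfrac12t-\tfrac3{22}t^2-\tfrac4{23}t^4 .
\]
By \eqref{e:conf}, the tensor $\bar L=6\bar S\bar g+10\bar T^0$ satisfies
\[
v\bar L=\big(12-9\varepsilon^2v^{-1}|\nabla u|^2\big)g+\varepsilon K,\qquad K=(12u-3\triangle u)g+10E_u .
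\]
Since $u''<0$ and $dt\otimes dt\le4t(1-t)g$ on $H$, formula \eqref{e:rad} gives
\[
K\ge2\big[6u+12(1-2t)u'+21t(1-t)u''\big]g=2t^2\Big[\frac{126}{11}-\frac{24}{23}\,t(50-57t)\Big]g .
\]
The maximum of $\frac{24}{23}t(50-57t)$ is $\frac{5000}{437}$, which is less than $\frac{126}{11}$. Hence $K\ge0$, and the new structure satisfies \eqref{e:lich} with
\begin{equation}\label{e:k0}
k_0=12-C\varepsilon^2
\end{equation}
for a constant $C$ independent of $\varepsilon$.

The function $x$ is odd in $q$, so it has mean zero with respect to $Vol_{\bar\eta}$. It is therefore a test function for the first positive eigenvalue $\bar\lambda_1$ of the new sub-Laplacian. The mean of $x^2$ on a level set of $t$ is $t/4$, and $\langle t\rangle=\frac12$. Thus
\[
\bar\lambda_1\le\frac{\int v^{-4}|\nabla x|^2\vol}{\int v^{-5}x^2\vol}
=4\,\frac{\langle v^{-4}(1-t)\rangle}{\langle v^{-5}t\rangle}
=4+4\varepsilon\,\langle(18t-8)u\rangle+O(\varepsilon^2).
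\]
For $k=0,1,2,4$ the numbers $\langle(18t-8)t^k\rangle$ are $1,\frac75,\frac65,\frac{11}{14}$, whence
\[
\langle(18t-8)u\rangle=1-\frac7{10}-\frac9{55}-\frac{22}{161}=-\frac1{3542}<0 .
\]
Comparison with \eqref{e:k0} shows that $k_0>0$ and $\bar\lambda_1<k_0/3$ for all sufficiently small $\varepsilon>0$. This proves Theorem~\ref{t:ex}. \qed

\begin{rmrk}
By \eqref{e:int}, for these structures no eigenfunction of $\bar\lambda_1$ has non-negative $P$-function. So the non-negativity statement in \cite[Theorem 3.3]{IPV2} does not extend to dimension seven, even within the conformal class of the standard sphere.
\end{rmrk}

\end{document}
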